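# Distance dependence of the Casimir force in absorbing multilayers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Casimir pressure $P$ across a vacuum layer of width $d$ in a dispersive and absorbing dielectric multilayer is examined through its local exponent $n=-\partial\ln P/\partial\ln d$. From causality and a Riccati equation for the reflection coefficients, bounds on $n$ are derived that hold at every separation and for any number of layers. At zero temperature $0<n\le 6-2\eta$, where $\eta$ is the ratio of $P$ to its ideal-mirror value. If the permittivities do not decrease with depth, $n\le4$. If they do not increase with depth, $n>3$, and for absorbing media this remains true at any temperature. The limits $0$, $3$, $4$ and $6$ are optimal. In particular, no dielectric stack produces a zero-temperature force that falls faster than $d^{-6}$, and retardation always weakens the force between two half-spaces. At nonzero temperature $n$ can exceed $6.26$ but stays below $7$. The results are applied to the pull-in of a suspended plate and to a slab in a planar cavity.

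## I. Introduction

The Casimir pressure between ideal mirrors varies as $d^{-4}$ [1]. For real half-spaces, the theory of Lifshitz [2] gives this law at large separations and zero temperature, and gives $d^{-3}$ in the nonretarded and classical limits. Tomaš [3] derived the force in a lossless layer of an arbitrary absorbing multilayer in terms of the reflection coefficients of the two bounding stacks, extending the lossless result of Zhou and Spruch [4]. His formula is exact, but the distance dependence it predicts has to be worked out separately for each structure.

That dependence is varied. Raabe, Knöll and Welsch [5] found that multilayers can obey $d^{-4}$, $d^{-5}$ and $d^{-6}$ laws at large distances, and left open whether other walls give still other laws. Thin films and conducting sheets show further powers, some of them fractional [6,7]. These results concern particular structures in limiting regimes. Between half-spaces, retardation is commonly described as a screening of the van der Waals force [8]. We know of no proof of this, and it is not a general property of retardation, since Boström and Sernelius [9] reported an enhancement for thin metal films.

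Less is known for all structures and all separations at once. Lambrecht, Jaekel and Reynaud [10] in one dimension, and Genet, Lambrecht and Reynaud [11] in three, showed that the force between dielectric mirrors is attractive, is weaker than the ideal force, and decreases with $d$. Henkel and Joulain [12] bounded its magnitude for magnetodielectric stacks. For the rate of decay, these works give only $n>0$.

Two recent papers are close to ours in method. Zhu [13] used the spectral representation of the polarizability to prove that the energy of two point dipoles, multiplied by the cube of their distance, is monotonic. Escobar [14] obtained optimal bounds on the response of two single slabs to a Lorentz-violating background. He varied the reflection coefficients at fixed angle for one bound and at fixed frequency for the other, and we use the same two kinds of variation for a different quantity.

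In this work we determine the exact range of $n$ for dielectric multilayers at zero temperature, and its exact range when the layers are ordered by permittivity. We also obtain bounds at nonzero temperature. The main new ingredient is an inequality between the variations of the $p$ and $s$ reflection coefficients of a stack. Together with causality, it shows that the growth of the $s$-polarized contribution with distance is always outweighed when the permittivity does not increase with depth.

## II. Theory

Consider two stacks, $i=1,2$, separated by a vacuum layer of width $d$. Each consists of finitely many homogeneous, isotropic, nonmagnetic layers, not all empty. The last layer is semi-infinite and may be vacuum. For a causal and passive layer [15],

$$
\chi(\xi)\equiv\varepsilon(i\xi)-1=\int_0^\infty\frac{d\mu(\omega)}{\omega^2+\xi^2},\qquad \mu\ge0. \tag{2.1}
$$

Thus $\chi\ge0$ is nonincreasing and $\xi^2\chi$ is nondecreasing. Moreover, $\xi^2\chi\to0$ as $\xi\to0$ unless $\mu$ has a point mass at $\omega=0$, as it does in the lossless plasma model.

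We call a stack *ascending* if, at every $\xi$, $\chi$ does not decrease with depth, measured from the gap. We call it *descending* if $\chi$ does not increase with depth. A free slab is descending, as is a film on a less polarizable substrate. A half-space is both.

With $k$ the parallel wave number, let

$$
\kappa=\sqrt{k^2+\xi^2/c^2},\qquad x=2\kappa d,\qquad u=\xi/c\kappa\le1 .
$$

Write $r_p=r^p$ and $r_s=-r^s$, where $r^q$ are the reflection coefficients of a stack at frequency $i\xi$, and put

$$
y_q=r_{q1}r_{q2}e^{-x},\qquad \Phi_q=\frac{y_q}{1-y_q},\qquad q=p,s.
$$

The attractive pressure at temperature $T$ is [2,3,5]

$$
P=\frac{k_BT}{8\pi d^3}{\sum_{m\ge0}}'f(\xi_m),\qquad 
f(\xi)=\int_{X}^\infty dx\,x^2(\Phi_p+\Phi_s),\qquad X=\frac{2\xi d}{c}. \tag{2.2}
$$

Here $\xi_m=2\pi mk_BT/\hbar$, so that $X$ takes the values $x_m=m\tau$ with $\tau=4\pi k_BTd/\hbar c$. The term $m=0$ has half weight and is defined by the limit $\xi\to0$ at fixed $\kappa$. At $T=0$, $k_BT\sum'$ becomes $\hbar\int d\xi/2\pi$, and the formula of Ref. [3] reads

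$$
P=\frac{\hbar c}{32\pi^2d^4}\int_0^\infty dx\,x^3\int_0^1du\,(\Phi_p+\Phi_s). \tag{2.3}
$$

We set $\eta=P/P_C$, with $P_C=\pi^2\hbar c/240d^4$. Differentiating with respect to $d$ at fixed $\xi$ and $\kappa$ gives

$$
n=\frac{\sum'_m\int_{x_m}^\infty dx\,x^3\sum_q\Phi_q(1+\Phi_q)}{\sum'_m\int_{x_m}^\infty dx\,x^2\sum_q\Phi_q}. \tag{2.4}
$$

The differentiation is justified by $0\le\Phi_q\le1/(e^x-1)$, which follows from (R1) below.

We shall prove three statements, each valid for all $d>0$.

**Result 1.** *Let $T=0$, and let $\nu\in\{0,1,2\}$ be the number of stacks that are not ascending. Then $d^\nu\eta/(1-\eta)$ is nondecreasing in $d$, and*

$$
0<n\le4+\nu(1-\eta). \tag{2.5}
$$

**Result 2.** *Let both stacks be descending and $T\ge0$. If $T>0$, assume that $\xi^2\chi\to0$ as $\xi\to0$ in every layer. Then $n>3$, so that $d^3P$ is strictly decreasing.*

**Result 3.** *For arbitrary stacks and any $T>0$, $0<n<7$.*

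The proofs rest on the following properties of a single stack at $\xi>0$, derived in Appendix A. We write $w_q=r_q/(1-r_q)$, and $D=-\kappa\,\partial/\partial\kappa$ at fixed $\xi$.

- **(R1)** $0<r_s\le r_p<1$, and $r_s=r_p$ at $u=1$.
- **(R2)** At fixed $u$, $w_q/\kappa$ is nonincreasing in $\kappa$, and hence so is $r_q/\kappa$. For an ascending stack, $w_q$ itself is nonincreasing.
- **(R3)** At fixed $\kappa$, $r_p$ is nonincreasing in $u$.
- **(R4)** $\kappa w_s$ is nonincreasing in $\kappa$ at fixed $\xi$, and nondecreasing in $\xi$ at fixed $\kappa$. It vanishes as $\xi\to0$ if $\xi^2\chi\to0$ in every layer.
- **(R5)** For a descending stack,

$$
Dr_p\le0,\qquad D(r_p+r_s)\le2(1-u)\,r_s(1-r_s). \tag{2.6}
$$

Only the signs in (R1) are needed for the earlier bounds [10,11], and they give $n>0$ through Eq. (2.4). With $U_i=1/w_{qi}$ we also have the identity

$$
\frac1{\Phi_q}=e^x-1+e^x\,(U_1+U_2+U_1U_2). \tag{2.7}
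$$

**Proof of Result 1.** Let $\varphi=(e^x-1)\Phi_q$, which lies in $(0,1)$. By Eq. (2.3), $\eta$ is the average of $\varphi$ over $q$, $u$ and $x$ with the normalized weight proportional to $x^3/(e^x-1)$.

Replace $d$ by $\lambda d$, with $\lambda>1$, at fixed $x$ and $u$. This replaces $\kappa$ by $\kappa/\lambda$. By (R2), each $U_i$ grows by at most a factor $\lambda$, and it does not grow for an ascending stack. By Eq. (2.7), $1/\varphi-1$ then grows by at most a factor $\lambda^\nu$. The new value of $\varphi$ is therefore at least $\varphi/[\varphi+\lambda^\nu(1-\varphi)]$. This is a convex function of $\varphi$, so Jensen's inequality gives

$$
\eta(\lambda d)\ge\frac{\eta(d)}{\eta(d)+\lambda^\nu[1-\eta(d)]}. \tag{2.8}
$$

This is the stated monotonicity. Since $\partial\ln\eta/\partial\ln d=4-n$, differentiation at $\lambda=1$ gives Eq. (2.5). ∎

**Proof of Result 2.** At fixed $\xi>0$ and $d$,

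$$
x\,\frac{d\Phi_q}{dx}=-x\Phi_q(1+\Phi_q)-D\Phi_q,
$$

where $D$ acts only on the reflection coefficients. Define $g(X,x)=x\Phi_s$, regarded as a function of $X=2\xi d/c$ and $x\ge X$. An integration by parts, with $\Phi_p=\Phi_s$ at $x=X$, gives

$$
\int_X^\infty dx\,x^3\sum_q\Phi_q(1+\Phi_q)-3f(\xi)=2X^2g(X,X)-\int_X^\infty dx\,x^2D(\Phi_p+\Phi_s). \tag{2.9}
$$

By Eq. (2.4), we must show that the sum of the right side over frequencies is positive.

We first bound the last integrand. The derivative $\partial\Phi_q/\partial r_{q1}=r_{q2}e^{-x}/(1-y_q)^2$ is at least as large for $q=p$ as for $q=s$, by (R1), and the same holds for stack 2. Since $Dr_p\le0$, we may use the $s$ derivative for both polarizations. Then (R5) gives, for $u<1$,

$$
D(\Phi_p+\Phi_s)\le2(1-u)\frac{y_s}{(1-y_s)^2}\,(2-r_{s1}-r_{s2})<4(1-u)\Phi_s, \tag{2.10}
$$

because $r_{si}>y_s$. The right side of Eq. (2.9) therefore exceeds

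$$
J(X)=2X^2g(X,X)-4\int_X^\infty dx\,(x-X)\,g(X,x). \tag{2.11}
$$

By (R4), $U_i/x$ is nondecreasing in $x$ and nonincreasing in $X$ for $q=s$. Equation (2.7) then shows that $g$ is nonincreasing in $x$ and nondecreasing in $X$. Hence

$$
g(X,x)\le g(X',X')\qquad\text{for }X\le X'\le x. \tag{2.12}
$$

At $T=0$ we take $X'=x$ and interchange the integrations:

$$
4\int_0^\infty dX\int_X^\infty dx\,(x-X)\,g(X,x)\le2\int_0^\infty dx\,x^2g(x,x).
$$

Thus $\int_0^\infty J\,dX\ge0$, which proves the result at $T=0$.

At $T>0$ we divide the $x$ axis into the intervals $[x_j,x_{j+1}]$ and take $X'=x_j$ in the $j$th interval. Since

$$
\sum_{m=1}^j\int_{x_j}^{x_{j+1}}dx\,(x-x_m)=\tau^2\sum_{m=1}^j\left(j+\tfrac12-m\right)=\tfrac12x_j^2,
$$

we obtain

$$
4\sum_{m\ge1}\int_{x_m}^\infty dx\,(x-x_m)\,g(x_m,x)\le2\sum_{j\ge1}x_j^2\,g(x_j,x_j). \tag{2.13}
$$

Thus $\sum_{m\ge1}J(x_m)\ge0$.

It remains to treat $m=0$, where $\Phi_s=0$ by (R4). The $p$ part of Eq. (2.9) is nonnegative for every $\xi>0$, because $D\Phi_p\le0$. By dominated convergence it remains nonnegative at $\xi=0$. The total is therefore strictly positive. ∎

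**Proof of Result 3.** By Eq. (2.4), $n-7$ has the sign of

$$
I={\sum_m}'\int_{x_m}^\infty dx\,x^2\sum_q y_q\,(x-7+\delta_q),\qquad \delta_q=\Phi_q(2x-7+x\Phi_q),
$$

where we used $\Phi_q=y_q(1+\Phi_q)$.

The correction $\delta_q$ is small. The function $2x+x/(e^x-1)$ is increasing and is below $7$ at $x=3.4$, so $\delta_q\le0$ for $x\le3.4$. For larger $x$ we have $\delta_q\le1.04\,(2x-6.8)e^{-x}$. Hence $\delta_q<0.03$ everywhere, and $\delta_q<0.015$ for $x\ge6.9$.

We drop the $s$ term for $x<6.9$, where it is nonpositive, and use $y_s\le y_p$ elsewhere. With $(a)_+=\max(a,0)$ and $\Theta(x,u)=r_{p1}r_{p2}/x^2$, this gives

$$
I\le{\sum_m}'\int_{x_m}^\infty dx\,\gamma(x)\,\Theta(x,x_m/x),\qquad 
\gamma(x)=x^4e^{-x}\left[x-7+(x-7)_++0.03\right].
$$

The function $\gamma$ is negative below $x_*=6.97$ and positive above it, while $\Theta$ is nonincreasing in $x$ by (R2). Therefore $\gamma(x)\Theta(x,u)\le\gamma(x)\Theta(x_*,u)$.

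By (R3), $\Theta(x_*,u)$ is a bounded, positive, nonincreasing function of $u$. It is thus a positive superposition of indicator functions of intervals $0\le u\le u_0$, with $0<u_0\le1$. Such an indicator contributes $S(\tau/u_0)$, where

$$
S(\theta)={\sum_{m\ge0}}'\int_{m\theta}^\infty dx\,\gamma(x). \tag{2.14}
$$

Appendix B shows that $S(\theta)<0$ for all $\theta>0$. Hence $I<0$. ∎

## III. Discussion

At zero temperature the results give the following ranges.

| Stacks | Range of $n$ |
|---|---|
| arbitrary | $0<n<6$ |
| one ascending | $0<n<5$ |
| both ascending | $0<n\le4$ |
| both descending | $3<n<6$ |
| two half-spaces | $3<n\le4$ |

None of these limits can be improved, as we now show with the oscillator $\chi=\chi_0/(1+\xi^2/\omega_0^2)$. For a free slab of thickness $l$, Eq. (A2) gives, to first order in $l$,

$$
w_s=\tfrac12\kappa l\,u^2\chi,\qquad w_p=\tfrac12\kappa l\,\chi\left(1+\frac{1-u^2}{1+\chi}\right). \tag{3.1}
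$$

These expressions are also upper bounds for any $l$, and $\Phi_q\le w_{q1}w_{q2}e^{-x}$ by Eq. (2.7). The limits $l\to0$ and then $\omega_0\to\infty$ may therefore be taken under the integrals.

For two such slabs, $n$ tends to the mean of $x$ with weight $x^5e^{-x}$, which is $6$. For a slab facing a half-space the weight is $x^4e^{-x}$, and $n\to5$. For two half-spaces with $\omega_0\to\infty$, Eq. (2.3) gives $n\to4$. These are the three laws of Ref. [5], which now appear as the extreme cases at every distance. In particular, Eq. (2.8) excludes any law faster than $d^{-6}$. Since $\eta\to0$ for thin slabs and $\eta\to1$ for half-spaces with $\chi_0\to\infty$, $6-2\eta$ is the best bound linear in $\eta$.

For the lower limits, let one stack begin with an empty layer of thickness $a$. This changes $n(d)$ into $n(d+a)\,d/(d+a)$, which takes every value between $0$ and its original one at a given total distance. For two oscillator half-spaces, $d^3P$ stays bounded as $d\to0$, so $n$ comes arbitrarily close to $3$.

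The value $6$ can be exceeded at nonzero temperature. For two thin slabs, with $\chi_0\to\infty$ taken last, Eqs. (2.4) and (3.1) give $n=\sum'H(m\tau)/\sum'G(m\tau)$, where

$$
\begin{aligned}
G(x)&=e^{-x}(2x^4+4x^3+12x^2+24x+24),\\
H(x)&=e^{-x}(2x^5+6x^4+20x^3+60x^2+120x+120).
\end{aligned}
$$

At $\tau=6$ the two sums are $140.14$ and $22.367$, so $n>6.26$. The best constant in Result 3 thus lies between $6.26$ and $7$. We have not determined it.

Result 2 settles the role of retardation for half-spaces. The interaction free energy per unit area is $E=-\int_d^\infty P$, and the Hamaker function is

$$
A_H(d)\equiv-12\pi d^2E=12\pi\int_1^\infty\frac{d\lambda}{\lambda^3}\,(\lambda d)^3P(\lambda d).
$$

It is strictly decreasing for all stacks covered by Result 2. For half-spaces, the limit of $d^3P$ as $d\to0$ is its nonretarded value, so the retarded pressure is always the smaller one. This does not conflict with Ref. [9], because the nonretarded pressure between films is not proportional to $d^{-3}$.

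The statement is false frequency by frequency. For half-spaces with $\chi\gg1$, $f$ rises from about $2\zeta(3)$ to nearly $4\zeta(3)$ as $d$ enters the range $\chi^{-1/2}\ll X\ll1$, where the $s$ waves begin to be reflected. Causality, through Eq. (2.12), ensures that higher frequencies lose more than this gain.

The condition $\xi^2\chi\to0$ in Result 2 cannot be dropped. For lossless plasma half-spaces at $T>0$, the static $s$ term of $d^3P$ increases algebraically toward its limit, while the terms with $m\ge1$ are exponentially small. Hence $n<3$ at large $d$. An exponent below $3$ for descending stacks would be incompatible with every local absorbing permittivity, whatever its spectrum.

As an application, consider a plate held by a linear spring whose rest gap is $d_0$. At equilibrium the spring constant per unit area is $P/(d_0-d)$, and stability requires that it exceed $nP/d$. The plate is therefore stable when $d/d_0>n/(n+1)$, which gives the familiar threshold $4/5$ for ideal mirrors [16]. For any dielectric stacks, every equilibrium with $d\ge6d_0/7$ is stable at $T=0$, and every equilibrium with $d\ge7d_0/8$ is stable at any temperature. Under the conditions of Result 2, every equilibrium with $d\le3d_0/4$ is unstable.

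The bounds also apply to the slab in a planar cavity of Ref. [3], here with empty gaps $d_1$ and $d_2$. The force per unit area toward mirror 2 is $F=P_2-P_1$, where $P_j$ is the pressure in gap $j$ and $n_j$ is its exponent with respect to $d_j$. By Eq. (A2), widening one gap lowers the reflection coefficients seen from the other, so the cross derivatives of the $P_j$ are nonpositive. At fixed $d_1+d_2$ and $T=0$,

$$
\frac{dF}{dd_1}\le\frac{n_1P_1}{d_1}+\frac{n_2P_2}{d_2}<6\left(\frac{P_1}{d_1}+\frac{P_2}{d_2}\right). \tag{3.2}
$$

A support with at least this stiffness stabilizes the slab, however transparent the slab is and however the mirrors are layered.

## IV. Summary

We have bounded the rate at which the Casimir pressure decays across a vacuum layer of an absorbing dielectric multilayer. At zero temperature the local exponent fills the interval $(0,6)$ and obeys $n\le6-2\eta$. Ascending stacks have $n\le4$. Descending absorbing stacks have $n>3$ at every temperature, which proves that the Hamaker function of two half-spaces decreases monotonically. For general stacks at nonzero temperature we have shown $n<7$, and the optimal constant in that case remains open. Magnetic layers, liquid gaps and laterally patterned surfaces are not covered.

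## Appendix A: Reflection coefficients

For either polarization let $Y_q=(1+r_q)/(1-r_q)=1+2w_q$. This is the ratio of the tangential magnetic and electric fields, normalized to its vacuum value, so it is continuous at interfaces. According to the Fresnel recursion [3], adding a layer of thickness $t$ in front of a stack changes $Y_0$ into

$$
Y=Y_\infty\frac{Y_0+Y_\infty\tanh\kappa_lt}{Y_\infty+Y_0\tanh\kappa_lt},\qquad \kappa_l=\kappa\sqrt{1+u^2\chi}, \tag{A1}
$$

with $Y_\infty=\kappa_l/\kappa$ for $s$ and $Y_\infty=\varepsilon\kappa/\kappa_l$ for $p$. Equivalently,

$$
\partial_tY_q=\kappa\,(A_q-B_qY_q^2), \tag{A2}
$$

$$
A_s=1+u^2\chi,\quad B_s=1,\qquad A_p=\varepsilon=1+\chi,\quad B_p=u^2+\frac{1-u^2}{\varepsilon}.
$$

We integrate Eq. (A2) toward the gap, starting from $Y_q=1$ in vacuum behind the stack. A semi-infinite layer is the limit of a thick one, and by Eq. (A1) both $Y_q$ and its $\kappa$ derivative converge. We repeatedly use the comparison principle: for a scalar differential equation, raising the right side raises the solution.

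**(R1)** follows from $A_p\ge A_s\ge1=B_s\ge B_p$, with $A_s>1$ in a nonempty layer. The two equations coincide at $u=1$.

**(R2).** The quantity $a=w_q/\kappa\ge0$ obeys $\partial_ta=\frac12[A_q-B_q(1+2\kappa a)^2]$. At fixed $u$, raising $\kappa$ raises $\xi$ and lowers $\chi$. So $A_q$ does not increase, $B_q$ does not decrease, and the right side does not increase. The claim for $r_q$ follows from $\kappa/r_q=\kappa+1/a$.

For an ascending stack, measure depth in units of $1/\kappa$. Then $\kappa$ enters Eq. (A2) only through $\chi$, taken at frequency $cu\kappa$ and depth $\zeta/\kappa$, where $\zeta$ is the scaled depth. This value of $\chi$ is nonincreasing in $\kappa$, and hence so is $Y_q$.

**(R3).** At fixed $\kappa$, raising $u$ lowers $\chi$. Therefore $A_p$ does not increase and $B_p=1-(1-u^2)\chi/(1+\chi)$ does not decrease.

**(R4).** The quantity $b=\kappa w_s\ge0$ obeys $\partial_tb=\xi^2\chi/2c^2-2\kappa b-2b^2$. The right side is nonincreasing in $\kappa$ and nondecreasing in $\xi$. Also $b\le\xi^2\max\chi/4c^2\kappa$, the maximum being over the layers.

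**(R5).** Write $Y=Y_s$, $Z=Y_p$, $B=B_p$ and $v=u^2$, and let a prime denote $\kappa^{-1}\partial_t$. Then

$$
Y'=1+v\chi-Y^2,\qquad Z'=\varepsilon-BZ^2 .
$$

In a descending stack $\chi$ is nondecreasing in $t$, so $Y$ cannot cross the level $\sqrt{1+v\chi}$. Thus $Y'\ge0$ throughout. The proof has four steps.

*Step 1.* The function $\tilde Z=(Y^2-1+v)/vY$ starts at $1$. Direct substitution gives

$$
\tilde Z'-(\varepsilon-B\tilde Z^2)=\frac{(1-v)\,Y'^2}{v^2\varepsilon Y^2}\ge0 .
$$

Together with (R1), this yields

$$
Y\le Z\le\frac{Y^2-1+v}{vY}. \tag{A3}
$$

*Step 2.* Applying $D$ to Eq. (A2), with $D\kappa=-\kappa$ and $Dv=2v$, we find

$$
(DY)'=2v\chi-Y'-2Y\,DY,\qquad (DZ)'=-Z'-\frac{2v\chi Z^2}{\varepsilon}-2BZ\,DZ. \tag{A4}
$$

Both $DY$ and $DZ$ start at zero. Since $2v\chi-Y'=v\chi+Y^2-1\ge0$, we have $DY\ge0$. Further, $V=Y-1/Y-DY$ starts at zero and obeys $V'=Y'/Y^2-2YV$, so $V\ge0$. Defining

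$$
\alpha=\frac{DY}{Y+1},\qquad \beta=-\frac{DZ}{Z+1},
$$

we conclude that

$$
0\le\alpha\le1-1/Y. \tag{A5}
$$

*Step 3.* We show that $\beta\ge\alpha$. By Eq. (A4),

$$
(\beta-\alpha)'=-\left(\frac{Z'}{Z+1}+2BZ\right)(\beta-\alpha)+Q,
$$

$$
Q=\frac{2v\chi Z^2/\varepsilon+(1-\alpha)(\varepsilon-BZ^2)}{Z+1}-2BZ\alpha-\frac{2v\chi-(1+\alpha)(1+v\chi-Y^2)}{Y+1}+2Y\alpha .
$$

It suffices to prove $Q\ge0$. At fixed $Y$, $Z$, $\alpha$ and $v$, $Q$ is nondecreasing in $\chi$. Indeed, $\chi/\varepsilon$ increases and $B$ does not. The remaining terms have slope $(1-\alpha)[1/(Z+1)-v/(Y+1)]$, which is nonnegative by Eqs. (A3) and (A5).

Since $Y'\ge0$, we may therefore lower $\chi$ to $(Y^2-1)/v$. Then $\varepsilon$ becomes $\varepsilon_*=(Y^2-1+v)/v$ and $B$ becomes $Y^2/\varepsilon_*$. Put $z=YZ/\varepsilon_*$, which lies in $(0,1]$ by Eq. (A3). We obtain

$$
Q\ge\frac{\varepsilon_*}{Z+1}\left[2(1-Y^{-2})z^2+(1-\alpha)(1-z^2)\right]+2Y\alpha(1-z)-2(Y-1).
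$$

Now $Z\ge Y$ gives $\varepsilon_*/(Z+1)\ge Y^2/[z(Y+1)]$. Also $(1-z^2)/z\ge2(1-z)$. Hence

$$
Q\ge2(1-z)\left[\frac{(1-\alpha)Y^2}{Y+1}+Y\alpha-(Y-1)\right]=\frac{2(1-z)(1+\alpha Y)}{Y+1}\ge0 .
$$

*Step 4.* We have $Dr_s=2\alpha/(Y+1)$ and $Dr_p=-2\beta/(Z+1)$. Thus $Dr_p\le0$. With $h=Y-1$, Eqs. (A3) and (A5) give

$$
D(r_p+r_s)\le\frac{2\alpha}{Y+1}\left(1-\frac{Y+1}{Z+1}\right)\le\frac{2h}{(h+1)(h+2)}\,\frac{h(1-u^2)}{h+u^2}.
$$

The last expression does not exceed $2(1-u)r_s(1-r_s)=4(1-u)h/(h+2)^2$, because

$$
2(h+1)(h+u^2)-(1+u)h(h+2)=(1-u)(h-u)^2+u^2(1+u)\ge0 .
$$

This proves Eq. (2.6).

## Appendix B: Sign of $S(\theta)$

Write $\gamma=\rho+0.03\,x^4e^{-x}$, with $\rho=x^4e^{-x}[x-7+(x-7)_+]$, and let $K(x)=\int_x^\infty\rho$. Comparing the sum for the second term with an integral gives

$$
S(\theta)\le{\sum_{m\ge0}}'K(m\theta)+0.36+\frac{3.6}{\theta}. \tag{B1}
$$

Explicitly,

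$$
K(x)=M(x)+M(\max\{x,7\}),\qquad M(x)=e^{-x}(x^5-2x^4-8x^3-24x^2-48x-48).
$$

The function $K$ increases up to $x=7$ and decreases afterward. Moreover,

$$
K(0)=-48+7701e^{-7}<-40.97,\qquad \int_0^\infty K\,dx=-120+78077e^{-7}<-48.8 .
$$

For $\theta\le4$ we use the Euler–Maclaurin formula. Since $\rho(0)=0$,

$$
{\sum_m}'K(m\theta)=\frac1\theta\int_0^\infty K\,dx+\frac\theta2\int_0^\infty b_2(x/\theta)\,\frac{d\rho}{dx}\,dx,
$$

where the periodic Bernoulli function $b_2$ lies in $[-\frac1{12},\frac16]$. As $d\rho/dx$ integrates to zero, the last term is at most $\theta/8$ times the total rise of $\rho$. This function rises only between its minimum at $6-2\sqrt2$ and its maximum at $6+2\sqrt2$, by less than $19.6$. Therefore

$$
S(\theta)\le-\frac{45.2}{\theta}+2.45\,\theta+0.36<0\qquad(\theta\le4).
$$

For $\theta\ge4$, Eq. (B1) gives $S(\theta)<-19.2+\sum_{m\ge1}K(m\theta)$. The terms with $m\ge4$ total at most $K(16)+K(20)+\dots<0.21$. On an interval $[\theta_1,\theta_2]$, the first three terms are bounded by $K(\min\{\theta_2,7\})$, $K(2\theta_1)$ and $K(3\theta_1)$. The table lists upper bounds obtained from the closed form.

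| $\theta$ | $m=1$ | $m=2$ | $m=3$ | all $m\ge1$ |
|---|---|---|---|---|
| $[4,4.5]$ | 1.99 | 12.43 | 2.33 | 16.96 |
| $[4.5,5]$ | 6.94 | 9.30 | 0.99 | 17.44 |
| $[5,5.5]$ | 10.44 | 6.28 | 0.39 | 17.32 |
| $[5.5,\infty)$ | 14.05 | 3.94 | 0.20 | 18.40 |

Every total is below $19.2$. Hence $S(\theta)<0$ for all $\theta>0$.
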